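\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,cite}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\vp}{\varphi}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\dv}{\mathrm{div}\,}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Lid}{\Lambda_{\rm id}}
\newcommand{\cC}{\mathcal{C}}

\begin{document}

\begin{center}
{\Large\bf The cosmological constants of dynamical diffeomorphisms}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
When a diffeomorphism of spacetime is treated as a field in a fixed metric, the identity map acts as a cosmological constant. We make the metric dynamical and find all the values of the cosmological constant allowed by the resulting nonlocal equations, for maps whose strain tensor has positive eigenvalues. No symmetry, compactness or smallness is assumed. The Lagrangians covered include the harmonic and Skyrme ones and the dRGT potentials with nonnegative coefficients. If the map changes the volume element at even one point, the total cosmological constant is exactly zero. The nonzero values are given by an explicit algebraic condition. In the harmonic model only two values are possible: the one generated by the identity, and zero.
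\end{abstract}

\section{Introduction}

A field that fills spacetime can imitate a cosmological constant, and the value it produces may depend on its configuration as well as on the couplings. For any model of dark energy one would therefore like to know the whole set of values that can occur. In this paper we determine this set for models in which the field is a diffeomorphism $\vp$ of spacetime.

Scalar fields playing the role of coordinates have long been used to generate vacuum energy \cite{OP,GZ}, and they are the St\"uckelberg fields of massive gravity \cite{dRGT}. Capoferri and Vassiliev \cite{CV} and Ferrero and Percacci \cite{FP} took the target space to be spacetime itself, with the same metric. It was shown in \cite{FP} that the energy-momentum (EM) tensor then acquires a second, separately conserved piece, that the identity solves the equation of motion (EOM) for every Lagrangian, and that its EM tensor is proportional to the metric. The metric was kept external there, and the authors pointed out that making it dynamical destroys locality. To our knowledge the solutions of the coupled theory have not been studied. In particular it was not known whether the value found in \cite{FP} is the only one.

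The corresponding question in bimetric gravity has been answered. There, an Einstein metric forces a single stress tensor to be proportional to the metric. This is an algebraic condition at each point, and it was analysed in \cite{HSvS,KHTM}. For diffeomorphisms only a sum of two stresses, taken at two different points, must be proportional to the metric. The closest analogue is an infinite chain of interacting metrics. For chains, proportional solutions and solutions with cosmological symmetry are known \cite{DM,BSM}; the nonproportional Einstein backgrounds were noticed in \cite{BSM} but not classified.

A second motivation comes from self-tuning, namely the existence of flat solutions for a whole range of bare cosmological constants \cite{Wei,ADKS,Fab}. It is easy to see that dilations of Minkowski space have this property. We shall prove a converse: a vacuum in which $\vp$ fails to preserve the volume, anywhere, must be Ricci-flat.

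The method is to turn nonlocality to our advantage. If $g$ is an Einstein metric, so are its pullbacks by all the powers of $\vp$, and the field equation relates each of them algebraically to its two neighbours. We first control the orbits of this recursion by means of a monotonic quantity, of a kind familiar in convex variational problems \cite{Roc}. We then expand the Ricci tensor of the surviving orbits in exponentials. This second idea was used by Alekseevsky and Nikolayevsky to study Einstein extensions of Riemannian manifolds \cite{AN}. Here we need it also in Lorentzian signature, with Jordan blocks, and without their assumption that the generator of the deformation is divergence-free.

Section 2 defines the models and states the result. Section 3 studies the recursion. In Section 4 we complete the argument, construct the solutions and work out examples. Section 5 discusses what remains open. The curvature calculations are in Appendices A and B.

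\section{The models}

Let $M$ be a connected four-manifold, $g$ a metric of Riemannian or Lorentzian $(-+++)$ signature, and $\vp$ a diffeomorphism of $M$. All fields are smooth. As in \cite{FP} we define
\be
B=g^{-1}\vp^*g\ ,\qquad \tau_k=\tr B^k\ ,\qquad J=\sqrt{\det B}\ .
\ee
Thus $B$ is the strain tensor and $J$ is the factor by which $\vp$ changes volumes. The action is
\be
S=\int d^4x\sqrt{|g|}\left[\frac{R-2\Lambda_0}{2\kappa}-W(\tau_1,\tau_2,\tau_3,\tau_4)\right]\ ,\qquad\kappa=8\pi G\ ,
\ee
where $-W$ is the Lagrangian of \cite{FP}.

\subsection{Field equations}

It is convenient to introduce the stress
\be
\Sigma=s(B)\ ,\qquad s(z)=2\sum_{k=1}^4k\,\frac{\partial W}{\partial\tau_k}\,z^k\ .
\ee
The coefficients of the polynomial $s$ depend on the $\tau_k$. With one index up and one down, the EM tensor and the EOM derived in \cite{FP} read
\be
T=-W\one+\Sigma-\vp_*\!\left(J^{-1}\Sigma\right)\ ,\qquad\quad \dv(W\one-\Sigma)=0\ .
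\label{eom}
\ee
The last term of $T$ comes from varying the metric at $\vp(x)$, and it makes the Einstein equations nonlocal.

By a {\it vacuum} we mean a solution of the EOM and of the Einstein equations with $R_{\mu\nu}=\Lambda g_{\mu\nu}$. Equivalently, $T$ is proportional to the metric:
\be
W\one-\Sigma+\vp_*\!\left(J^{-1}\Sigma\right)=u\,\one\ ,\qquad \Lambda=\Lambda_0+\kappa u\ ,
\label{vac}
\ee
with $u$ constant. For the identity one finds\footnote{Our sign convention for the contribution of $\vp$ to $\Lambda$ is opposite to that of \cite{FP}.}
\be
\Lid=\Lambda_0+\kappa\,W(4,4,4,4)\ .
\ee

\subsection{The Lagrangians}

Except in Sections 3.1, 3.2 and 4.4, we assume that the eigenvalues $\beta_i=e^{2\chi_i}$ of $B$ are real and positive. This is automatic in Riemannian signature. In Lorentzian signature it is a restriction, but it still allows Jordan blocks.

We call $W$ {\it admissible} if it is a finite sum of monomials $\beta_1^{p_1}\beta_2^{p_2}\beta_3^{p_3}\beta_4^{p_4}$, with real exponents and positive coefficients, such that:
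\begin{itemize}
\item the sum is symmetric in the $\beta_i$, and every degree $\sum_ip_i$ lies in $[0,2]$;
\item some monomial has degree strictly between $0$ and $2$, and some monomial is not a power of $\det B$.
\end{itemize}
Being symmetric and analytic in the $\beta_i$, such a $W$ is analytic in the $\tau_k$. The harmonic model $W=\frac12f^2\tau_1$ is admissible; further examples are given in Section 4.3.

Write $\chi_i=\frac14\log J+\xi_i$, with $\sum_i\xi_i=0$. Then
\be
W=\sum_\gamma J^\gamma\,W_\gamma(\xi)\ ,\qquad 0\le\gamma\le1\ ,
\label{Wgamma}
\ee
where each $W_\gamma$ is positive, symmetric and convex, hence smallest at $\xi=0$. The permutations of a nonconstant exponent vector, projected on the space of the $\xi$, span that space. It follows that $W$ has positive definite Hessian in $\xi$ and tends to infinity with $\xi$. On the other hand $\partial_J^2W<0$. We set
\be
\omega=\partial_JW\ ,\qquad \alpha=W-J\,\partial_JW\ ,\qquad \pi=\nabla_\xi W\ .
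\ee
The eigenvalues of $\Sigma$ are
\be
s_i=s(\beta_i)=\frac{\partial W}{\partial\chi_i}=J\omega+\pi_i\ .
\ee
By symmetry and strict convexity, $(s_i-s_j)/(\chi_i-\chi_j)$ is bounded below by a positive constant on compact sets. Therefore
\be
s_i>s_j\ \ \text{if}\ \ \beta_i>\beta_j\ ,\qquad\quad s'(\beta_i)>0\ \ \text{if $\beta_i$ is a multiple eigenvalue.}
\label{BE}
\ee
In elasticity these are the Baker--Ericksen inequalities \cite{BE}.

\subsection{The allowed values}

Let $\cC$ be the set of positive quadruples $\beta=(\beta_1,\ldots,\beta_4)$ which, in a suitable order, satisfy
\be
\beta_4=1\ ,\qquad\beta_1\beta_2\beta_3=1\ ,\qquad s_1+s_2+s_3=3s_4\ .
\label{C}
\ee
It always contains the spectrum $(1,1,1,1)$ of the identity. Our main result is the following.

\medskip
\noindent{\bf Theorem.} {\it Let $W$ be admissible, and consider vacua in which $B$ has positive eigenvalues.
\begin{enumerate}
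\item[(i)] Every vacuum has $\Lambda\ge\Lid$.
\item[(ii)] If $\Lambda\neq0$, then $J=1$ and $\vp^*B=B$ everywhere. At each point the spectrum $\beta$ of $B$ belongs to $\cC$, and $\Lambda=\Lambda_0+\kappa W(\beta)$.
\item[(iii)] In Lorentzian signature every $\beta\in\cC$ occurs in a vacuum with $\Lambda=\Lambda_0+\kappa W(\beta)$. A vacuum with $\Lambda=0$ exists if and only if $\Lid\le0$.
\end{enumerate}}

Thus the Lorentzian values of the cosmological constant are exactly the numbers $\Lambda_0+\kappa W(\beta)$ with $\beta\in\cC$, together with zero when $\Lid\le0$.

\section{Iterating the diffeomorphism}

\subsection{The recursion}

For $n\in\mathbb{Z}$ let $g_n=(\vp^n)^*g$ and $B_n=(\vp^n)^*B$. We also put an index $n$ on any function of $B_n$. Since $\vp^*g=gB$, we have
\be
g_{n+1}=g_nB_n\ ,\qquad \mathrm{Ric}(g_n)=\Lambda g_n\ .
\label{chain}
\ee
The pullback of (\ref{vac}) by $\vp^{n+1}$ is
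\be
W_{n+1}\one-\Sigma_{n+1}+J_n^{-1}\Sigma_n=u\,\one\ .
\label{rec}
\ee
All the matrices in this equation are evaluated at the same point $x$, which we now fix. Define $v_0=1$ and $v_{n+1}=J_nv_n$, so that $v_n$ is the ratio of the volume elements of $g_n$ and $g$. Denoting tracefree parts by a circle, (\ref{rec}) gives
\be
\Sigma^\circ_n=\Sigma^\circ_0/v_n\ .
\label{dilute}
\ee
Anisotropic stress is diluted as the volume grows.

\subsection{Isotropic limits}

In this subsection $W$ is arbitrary. Let $U(J)$ be its value at $B=\sqrt J\,\one$. Suppose that
\begin{itemize}
\item[$(*)$] all the eigenvalues of $B_n(x)$ tend to the same number $\lambda^2$, either for $n\to+\infty$ with $\lambda>1$, or for $n\to-\infty$ with $0<\lambda<1$.
\end{itemize}
Suppose also that, at $B=\lambda^2\one$,
\be
s'(\lambda^2)\neq0\ ,\qquad U''(\lambda^4)\neq0\ .
\label{nondeg}
\ee
For admissible $W$ the conditions (\ref{nondeg}) always hold. We claim that $\Lambda=0$.

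Consider the case $n\to+\infty$. Since $v_n\to\infty$, (\ref{dilute}) shows that $\Sigma_n(x)\to s(\lambda^2)\one$. For large $n$ the polynomial relating $\Sigma_n$ to $B_n$ has a holomorphic inverse on a fixed disc around $s(\lambda^2)$, and these inverses converge. Applying them to $\Sigma_n(x)$, we see that the matrices $B_n(x)$, and not only their eigenvalues, tend to $\lambda^2\one$.

Now linearize (\ref{rec}) at $\lambda^2\one$. The derivative of $B\mapsto W\one-\Sigma$ sends a tracefree $\delta B$ to $-s'(\lambda^2)\delta B$, and a pure trace to $-JU''\delta J\,\one$. It is invertible by (\ref{nondeg}). The derivative of $B\mapsto J^{-1}\Sigma$ is $-\lambda^{-4}$ times the same map. By the implicit function theorem, near $\lambda^2\one$ the recursion takes the form
\be
B_{n+1}=\Psi(B_n)\ ,\qquad\Psi(\lambda^2\one)=\lambda^2\one\ ,\qquad D\Psi(\lambda^2\one)=\lambda^{-4}\,\mathrm{Id}\ .
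\ee
For each large $n$ this holds in a neighbourhood of $x$. We may therefore differentiate it at $x$, in a fixed chart:
\be
\partial B_{n+1}=D\Psi\,\partial B_n\ ,\qquad
\partial^2B_{n+1}=D\Psi\,\partial^2B_n+D^2\Psi(\partial B_n,\partial B_n)\ .
\ee
Eventually $\|D\Psi\|\le\theta<1$, so $B_n-\lambda^2\one$ and its first two derivatives at $x$ are $O(\theta^n)$.

The rescaled metrics $\hat g_n=\lambda^{-2n}g_n$ obey $\hat g_{n+1}=\hat g_n(\lambda^{-2}B_n)$. The estimate just obtained shows that $\hat g_n$ and its first two derivatives converge at $x$, with a nondegenerate limit for $\hat g_n(x)$. Hence the scalar curvature of $\hat g_n$ at $x$ stays bounded. But by (\ref{chain}) it equals $4\Lambda\lambda^{2n}$, so $\Lambda=0$.

For $n\to-\infty$ and $\lambda<1$ the same argument applies, with $\Psi^{-1}$ as the contraction.

\subsection{A monotonic quantity}

We return to admissible $W$ and show that every orbit either satisfies $(*)$ or is stationary with $J=1$.

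List the eigenvalues of each $B_n(x)$ in increasing order and put $\zeta_n=(J_n,\xi_n)$. By (\ref{BE}) the eigenvalues of $\Sigma_n$ are then in increasing order too, so (\ref{rec}) implies
\be
\alpha_{n+1}+\omega_n=u\ ,\qquad v_n\pi_n=\pi_0\ .
\label{scal}
\ee
From (\ref{Wgamma}),
\[
\alpha=\sum_\gamma(1-\gamma)J^\gamma W_\gamma>0\ ,\qquad\omega=\sum_\gamma\gamma J^{\gamma-1}W_\gamma>0\ .
\]
Both are thus smaller than $u$ along the orbit. A term with $0<\gamma<1$ then bounds $J_n$ from above and away from zero. Since $W=\alpha+J\omega$, also $\xi_n$ is bounded. The whole orbit lies in a compact set.

Concavity in $J$ and convexity in $\xi$ give
\be
\alpha+\omega=W+(1-J)\,\partial_JW\ \ge\ W(1,\xi)\ \ge\ U(1)\ .
\label{low}
\ee
They also control the following function of two states $\zeta$, $\zeta'$:
\begin{align}
D(\zeta,\zeta')&=\alpha-\alpha'+(\omega-\omega')J'-\pi'\cdot(\xi-\xi')\\
&=\big[W(\zeta)+\omega(J'-J)-W(J',\xi)\big]+\big[W(J',\xi)-W(\zeta')-\pi'\cdot(\xi-\xi')\big]\ .\nonumber
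\end{align}
The two brackets are Taylor remainders, so $D\ge\epsilon|\zeta-\zeta'|^2$ on our compact set, for some $\epsilon>0$. Define
\be
I_n=(\omega_n-\omega_{n-1})(v_{n+1}-v_n)\ .
\ee
In the sum $v_nD(\zeta_{n+1},\zeta_n)+v_{n+1}D(\zeta_n,\zeta_{n+1})$ the terms with $\pi$ cancel by (\ref{scal}). What remains is
\[
-(\alpha_{n+1}-\alpha_n)(v_{n+1}-v_n)-(\omega_{n+1}-\omega_n)(v_{n+2}-v_{n+1})=I_n-I_{n+1}\ .
\]
Therefore
\be
I_n-I_{n+1}\ge\epsilon\,v_n|\zeta_{n+1}-\zeta_n|^2\ ,\qquad|I_n|\le\mathrm{const}\cdot v_n|\zeta_n-\zeta_{n-1}|\ .
\label{mono}
\ee

Suppose first that $\zeta_n$ is constant. Then $u=\alpha+\omega\ge U(1)$, and $\pi=\pi/J$. If $J\ne1$ this forces $\xi=0$, and $(*)$ holds. If $J=1$, then $u=W$ and (\ref{rec}) gives $\Sigma_1=\Sigma_0$. The matrices $B_0$ and $B_1$ have the same spectrum, and by (\ref{BE}) they are the same polynomial in $\Sigma_0$ and $\Sigma_1$ respectively. Hence $B_1(x)=B_0(x)$.

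Suppose next that $\zeta_n$ is not constant, so that $I_N\neq0$ for some $N$. Take the case $I_N<0$; then $I_n\le I_N$ for all $n\ge N$. If $v_n$ were bounded for $n\ge N$, so would be $I_n$. The first inequality in (\ref{mono}) would make $v_n|\zeta_{n+1}-\zeta_n|^2$ summable, and the second would give $I_n\to0$, which is impossible. Hence there are $n\ge N$ with $J_n>1$ and $v_n$ arbitrarily large. For such $n$, $I_n<0$ means $\omega_{n-1}>\omega_n$, and so
\be
u=\alpha_n+\omega_{n-1}>\alpha_n+\omega_n\ge U(1)\ .
\label{strict}
\ee

By (\ref{scal}), $\xi_n=O(1/v_n)$. In terms of $\bar\alpha=U-JU'$ and $\bar\omega=U'$ we thus have
\be
\bar\alpha(J_{n+1})+\bar\omega(J_n)=u+O(1/v_n)\ .
\label{iso}
\ee
The function $\bar\alpha$ is strictly increasing, $\bar\omega$ is strictly decreasing, and $\bar\alpha(1)+\bar\omega(1)=U(1)<u$. Consequently there is $\eta>0$ such that $J_n\ge1$ implies $J_{n+1}\ge1+\eta$ whenever $v_n$ is large enough. By induction $J_n\ge1+\eta$ from some point on, $v_n\to\infty$, and $\xi_n\to0$. By (\ref{iso}), both $\limsup J_n$ and $\liminf J_n$ solve $\bar\alpha+\bar\omega=u$. Since
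\be
(\bar\alpha+\bar\omega)'=(1-J)\,U''\ ,
\label{slope}
\ee
there is only one solution with $J>1$. Thus $J_n$ converges and $(*)$ holds.

If $I_N>0$ we go backwards. The same use of (\ref{mono}) gives $n\le N$ with $J_n<1$ and $v_n$ arbitrarily large, and (\ref{strict}) holds again. Now (\ref{iso}) shows that $J_n\le1$ implies $J_{n-1}\le1-\eta$ when $v_n$ is large. By (\ref{slope}) there is only one solution with $J<1$, so $(*)$ holds for $n\to-\infty$.

In every case $u\ge U(1)$, which is part (i) of the theorem. Moreover, if $\Lambda\neq0$, Section 3.2 excludes $(*)$ at every point, and we conclude that
\be
J=1\ ,\qquad\vp^*B=B\ ,\qquad W=u\qquad\text{on all of }M\ .
\label{normal}
\ee

\section{The vacuum solutions}

\subsection{Volume-preserving maps}

When (\ref{normal}) holds, the anisotropic parts of the two pieces of $T$ cancel each other. Equation (\ref{chain}) and the EOM become
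\be
\mathrm{Ric}(gB^n)=\Lambda\,gB^n\quad\text{for all }n\in\mathbb{Z}\ ,\qquad\quad\dv\Sigma=0\ .
\label{local}
\ee
These conditions are local, and they are very restrictive. We prove in Appendix B that, for $\Lambda\neq0$, they force $B$ to have the eigenvalue $1$ and to satisfy $\tr\Sigma=4s(1)$ at every point. Together with $\det B=1$ these are the conditions (\ref{C}). This completes part (ii).

\subsection{Existence}

Given $\beta\in\cC$, put $\Lambda=\Lambda_0+\kappa W(\beta)$ and $H=\sqrt{|\Lambda|/3}$. On $\mathbb{R}^4$ take
\be
g=\begin{cases}-dr^2+e^{2Hr}(dx_1^2+dx_2^2+dx_3^2)&\text{if }\Lambda\ge0\ ,\\[2pt] \phantom{-}dr^2+e^{2Hr}(-dx_1^2+dx_2^2+dx_3^2)&\text{if }\Lambda<0\ ,\end{cases}
\qquad\vp(r,x_i)=(r,\sqrt{\beta_i}\,x_i)\ .
\label{dS}
\ee
Then $R_{\mu\nu}=\Lambda g_{\mu\nu}$, and $B$ is diagonal with constant eigenvalues $\beta$. Also $J=1$ and $\vp_*B=B$, so (\ref{vac}) holds with $u=W(\beta)$. Finally
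\be
\dv\Sigma=H\,(3s_4-s_1-s_2-s_3)\,dr=0\ ,
\ee
so the EOM is satisfied.\footnote{If the last condition in (\ref{C}) is dropped, $T$ is still conserved but the EOM fails for $H\neq0$. The EOM must therefore be imposed separately. An isotropic metric supported by anisotropic St\"uckelberg fields was found in massive gravity in \cite{GLM}; the cancellation between the two pieces of $T$ is absent there.}

For $\Lambda=0$ take Minkowski space and $\vp(x)=\lambda x$. The EOM is trivially satisfied, and (\ref{vac}) reduces to
\be
\Lambda_0+\kappa\,(\bar\alpha+\bar\omega)(\lambda^4)=0\ .
\ee
The function $\bar\alpha+\bar\omega$ equals $U(1)$ at $J=1$ and tends to infinity with $J$. A solution $\lambda$ therefore exists whenever $\Lid\le0$. For $\Lid>0$ there is no vacuum with $\Lambda=0$, by part (i). This proves part (iii).

\subsection{Examples}

Let $E_k$ be the elementary symmetric polynomials in the four numbers $\beta_i^{\,p}$, with $p>0$, and consider
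\be
W=b_1E_1+b_2E_2+b_3E_3\ ,\qquad b_k\ge0\ .
\ee
This is admissible if $kp\le2$ for all the terms present, with strict inequality for at least one. When $\beta_4=\beta_1\beta_2\beta_3=1$, define
\[
X=\sum_{i=1}^3\beta_i^{\,p}-3\ ,\qquad Y=\sum_{i=1}^3\beta_i^{-p}-3\ .
\]
Both are positive unless all $\beta_i=1$. One has $E_1=4+X$, $E_2=6+X+Y$ and $E_3=4+Y$. Using $\tr\Sigma=2p\sum_kkb_kE_k$ and $s_4=2p\,[b_1+b_2(3+X)+b_3(3+Y)]$, the last condition in (\ref{C}) becomes
\be
(b_1-2b_2)X+(2b_2-b_3)Y=0\ .
\label{XY}
\ee
The corresponding cosmological constant is
\be
\Lambda=\Lid+\kappa\big[(b_1+b_2)X+(b_2+b_3)Y\big]\ .
\ee

There are two regimes. If the sequence $b_1,2b_2,b_3$ is monotonic and not constant, (\ref{XY}) has only the trivial solution. Then
\be
\Lambda=\Lid\qquad\text{or}\qquad\Lambda=0\ .
\label{two}
\ee
A vacuum with $\Lambda\neq0$ has $\tau_k=4$ for all $k$, and in Riemannian signature $\vp$ is an isometry.

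Otherwise (\ref{XY}) is solved by $Y=rX$ for some constant $r>0$. The $\beta_i^{\,p}$ are the roots of $z^3-(3+X)z^2+(3+rX)z-1$. For large $X$ this cubic alternates in sign at $0$, $r/2$, $2r$ and $+\infty$, so its roots are positive. Every sufficiently large $\Lambda$ then occurs, and the cosmological constant is a constant of integration.

The harmonic model has $p=1$ and $b_2=b_3=0$, so it obeys (\ref{two}). In particular, if the identity produces a positive cosmological constant, no other map with positive $\beta_i$ can produce a different one. The two Lagrangians used as examples in \cite{FP} combine into the Skyrme model
\be
W=\tfrac12f^2\tau_1+c\,(\tau_1^2-\tau_2)\ ,\qquad c\ge0\ ,
\ee
with $b_1=f^2/2$, $b_2=2c$, $b_3=0$. It obeys (\ref{two}) for $c\le f^2/8$ and has a continuum of de Sitter vacua for $c>f^2/8$. The choice $p=1/2$ gives the dRGT potentials \cite{dRGT}. The minimal one, $W\propto\tr\sqrt B$, obeys (\ref{two}).

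\subsection{Fixed points}

Part of the result survives for arbitrary $W$ and without any assumption of positivity. Suppose that a vacuum has a point with $\vp(x)=x$ and $J(x)\neq1$. Assume that $s$ takes distinct values on distinct eigenvalues of $B(x)$, and that (\ref{nondeg}) holds if there is only one eigenvalue. Then $\Lambda=0$.

Indeed, $\Sigma^\circ_n(x)$ is conjugate to $\Sigma^\circ_0(x)$, and by (\ref{dilute}) it also equals $J^{-n}\Sigma^\circ_0(x)$. It is therefore nilpotent, so $B(x)$ has a single eigenvalue. This eigenvalue is positive, because $\vp^*g-\sigma g$ changes signature as $\sigma$ runs from $0$ to $\infty$. Thus $(*)$ holds and Section 3.2 applies.

The condition $U''\neq0$ cannot be omitted. For $W=\tau_1^2-\tau_2$ one has $U=12J$, and every conformal map satisfies $\Sigma=W\one=12J\one$. All conformal maps of a round $S^4$ are then vacua with $\Lambda=\Lambda_0+12\kappa$, when this number is positive. The same example shows why an admissible $W$ must contain a term of degree less than two.

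\section{Conclusions}

We have coupled dynamical diffeomorphisms to gravity and found the complete set of cosmological constants, for admissible Lagrangians and positive strain. The value computed in \cite{FP} turns out to be the minimum of this set. For the harmonic model it is the only nonzero value, while for other Lagrangians it is accompanied by a continuum. The algebraic condition (\ref{C}) decides between these possibilities.

As for self-tuning, flat vacua exist on the whole half-line $\Lid\le0$, and no vacuum with $\Lambda\neq0$ can be close to a nontrivial dilation, since it must have $J=1$. The proofs of (\ref{normal}) and (\ref{C}) do not use the relation between $u$ and $\Lambda$. They hold equally if the overall sign of $W$ is reversed, and in that case it is a positive $\Lid$ that can be cancelled.

These statements concern the existence of vacua, and not their stability or the way in which one of them might be selected. They do not remove the ghost discussed in \cite{FP}, and the initial value problem of the nonlocal theory remains to be understood. We have not classified the Ricci-flat vacua. Lorentzian maps whose strain has complex or negative eigenvalues are covered only by Section 4.4.

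\appendix

\section{The Ricci tensor of the iterated metrics}

Here and in Appendix B we assume (\ref{normal}) and (\ref{local}). We work on an open set where the multiplicities of the eigenvalues are constant; the union of such sets is dense. There the distinct eigenvalues $\beta_r$ and the spectral projectors $P_r$ are smooth. We write $B=B_se^N$, where $B_s=\sum_r\beta_rP_r$ and $N$ is nilpotent and commutes with $B_s$.

\subsection{Freezing the eigenvalues}

Fix a point $x_0$ and consider the metrics
\be
g^{(n,\sigma)}=g\sum_r\beta_r(x_0)^n\left(\frac{\beta_r}{\beta_r(x_0)}\right)^{\!\sigma}P_r\,e^{\sigma N}\ .
\ee
At $x_0$ these metrics, their inverses and their derivatives are polynomials in $\sigma$ and in $\beta_r(x_0)^{\pm n}$. Thus $\mathrm{Ric}(g^{(n,\sigma)})-\Lambda g^{(n,\sigma)}$ at $x_0$ has the form $\sum_\mu\mu^nQ_\mu(\sigma)$, with distinct positive numbers $\mu$ and polynomials $Q_\mu$. By (\ref{local}) it vanishes for $\sigma=n\in\mathbb{Z}$. The sequences $n^k\mu^n$ are linearly independent, so all the $Q_\mu$ vanish. We draw two consequences:
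\begin{itemize}
\item[(a)] the frozen metrics $g\sum_r\beta_r(x_0)^nP_r$ satisfy the Einstein condition at $x_0$;
\item[(b)] if the eigenvalues are constant, $ge^{\sigma N}$ is Einstein, with constant $\Lambda$, for all $\sigma$.
\end{itemize}

\subsection{A moving frame}

Choose a local frame with $B_se_i=\beta_ie_i$ and $g(e_i,e_j)=\delta_{ij}$. In Lorentzian signature one vector is imaginary and the others are real. Let
\[
[e_i,e_j]=\sum_kc_{ijk}e_k\ ,\qquad t_i=\sum_jc_{ijj}\ .
\]
The divergence of a vector field $V$ is $\sum_i(e_i-t_i)V_i$. From the Koszul formula $g(\nabla_{e_i}e_j,e_k)=\frac12(c_{ijk}-c_{jki}+c_{kij})$ one obtains
\begin{align}
R_{jk}={}&\tfrac12(e_jt_k+e_kt_j)+\tfrac12\sum_i(e_i-t_i)(c_{ijk}+c_{ikj})\nonumber\\
&-\tfrac12\sum_{i,l}c_{jil}(c_{kil}+c_{kli})+\tfrac14\sum_{i,l}c_{ilj}c_{ilk}\ .
\label{ric}
\end{align}
In the frozen metrics $e_i$ and $t_i$ are multiplied by the constant $\beta_i^{-n/2}$, and $c_{ijk}$ by $(\beta_k/\beta_i\beta_j)^{n/2}$. Each component of $R_{jk}=\Lambda\delta_{jk}$ is then a sum of exponentials in $n$, and we may equate coefficients.

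For constants $q_i$ define
\be
\delta_i(q)=\sum_j(q_j-q_i)c_{ijj}\ ,\qquad\rho_i=2e_it_i-t_i^2-\tfrac12\sum_{j,k}c_{ijk}c_{ikj}\ .
\ee
The $\delta_i(q)$ are the components of the divergence of the tensor $\mathrm{diag}(q_i)$. Computing $\sum_jq_jR_{jj}$ from (\ref{ric}) and using (a), we get at $x_0$
\be
\Lambda\sum_iq_i=\sum_i\beta_i^{-n}\big[q_i\rho_i+(e_i-t_i)\delta_i(q)\big]-\frac14\sum_{i,j,k}(q_i+q_j-q_k)\,c_{ijk}^2\left(\frac{\beta_k}{\beta_i\beta_j}\right)^{\!n}.
\label{master}
\ee

\section{The spectrum of $B$}

We assume $\Lambda\neq0$ and prove the claim of Section 4.1. By continuity it is enough to do so on a dense set.

\subsection{One eigenvalue equals one}

Suppose that no $\chi_i$ vanishes at $x_0$. On the right of (\ref{master}), the only terms independent of $n$ have $\chi_k=\chi_i+\chi_j$ with $i,j,k$ distinct. If $l$ is the fourth index, this means $\chi_l=-2\chi_k$, because $\sum_i\chi_i=0$. Join $k$ and $l$ by an edge whenever this happens. We obtain $\Lambda=0$ if we can choose the $q_i$ so that
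\be
2q_k+q_l=\sum_iq_i\neq0\qquad\text{whenever }\chi_l=-2\chi_k\ .
\label{weights}
\ee

If some index lies on no edge, take $q=0$ for it and $q=1$ for the others. If every index lies on an edge, the graph is a star or contains two disjoint edges. In a star, each of the three outer $\chi$'s is $-2$ or $-\frac12$ times the central one, so the sum cannot vanish. With two disjoint edges, $\chi$ is proportional to $(1,-2,-1,2)$, there are no other edges, and $q=(1,0,1,0)$ satisfies (\ref{weights}). Each case contradicts $\Lambda\neq0$.

Thus $1$ is always an eigenvalue. If its multiplicity is at least three, then all $\beta_i=1$ and there is nothing to prove. We may assume that it is simple or double on our open set, and that $N$ vanishes there either identically or nowhere.

\subsection{Constant eigenvalues and Jordan blocks}

Since $W$ is constant, $\sum_is_i\,d\chi_i=0$. If the spectrum is $(z,z,z^{-2},1)$ or $(z,z^{-1},1,1)$, this and (\ref{BE}) show that $z$ is constant.

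In the remaining case the four eigenvalues are distinct and $N=0$. The frame $e^{-n\chi_i}e_i$ is orthonormal for $gB^n$. In it, $c_{ijj}$ (for $j\ne i$) becomes $e^{-n\chi_i}(c_{ijj}-n\,e_i\chi_j)$ and $t_i$ becomes $e^{-n\chi_i}(t_i+n\,e_i\chi_i)$. The structure functions with three distinct indices are merely rescaled. By (\ref{ric}), the coefficient of $n^2\beta_i^{-n}$ in the scalar curvature is
\be
-3(e_i\chi_i)^2-\sum_{j\neq i}(e_i\chi_j)^2\ .
\ee
It must vanish for each $i$. Since $e_i$ is real or imaginary, all its terms have the same sign. So the eigenvalues, and with them the coefficients of $s$, are locally constant in every case.

If $N\neq0$, it acts on the two-dimensional space belonging to the double eigenvalue $z_0$, and $N_{\mu\nu}=\pm\ell_\mu\ell_\nu$ with $\ell$ null. By (b) the Kerr--Schild metrics $g+\sigma N$ are all Einstein. Their scalar curvature is independent of $\sigma$, and its derivative at $\sigma=0$ gives $\nabla^\mu\nabla^\nu N_{\mu\nu}=0$. We also use the standard Kerr--Schild identity (see \cite{SKMHH}, Ch.~32): adding $\sigma\ell_\mu\ell_\nu$ to the metric changes $R_{\mu\nu}\ell^\mu\ell^\nu$ by $-\sigma\,g(\nabla_\ell\ell,\nabla_\ell\ell)$. Thus $\nabla_\ell\ell$ is null and orthogonal to $\ell$. It is therefore proportional to $\ell$, and so is $\dv N$.

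Now $\Sigma=\mathrm{diag}(s_i)+z_0s'(z_0)N$. Whether or not $N$ vanishes, $\dv\Sigma=0$ implies
\be
\delta_i(s)=0\ \ \text{if $\beta_i$ is simple}\ ,\qquad\quad\sum_i(e_i-t_i)\delta_i(s)=0\ .
\label{div}
\ee

\subsection{The eigenvalue one is simple}

Let $\beta_4=1$ and take $q_i=s_i-s_4$. For $i\neq j$, the relation $\beta_k=\beta_i\beta_j$ requires $i=4$ or $j=4$; otherwise a second eigenvalue would equal $1$. In these terms $q_i+q_j-q_k=0$. Using (\ref{div}) and $q_4=0$, the constant term of (\ref{master}) is
\be
\Lambda\,(s_1+s_2+s_3-3s_4)=0\ ,
\ee
as required.

\subsection{The eigenvalue one is double}

Let $\beta=(z,z^{-1},1,1)$ with $z\neq1$, and let $a,b$ take the values $3,4$. We suppose that $\Delta=s_1+s_2-2s_4\neq0$ and derive a contradiction. Put
\[
w_a=c_{12a}\ ,\qquad m=c_{122}\ ,\qquad C_{ab}=c_{1ab}\ ,\qquad\text{so that}\quad t_1=m+\tr C\ .
\]
The coefficients of $z^{\mp2n}$ in $R_{aa}$ give
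\be
c_{a12}=c_{a21}=0\ .
\ee
With $q_i=s_i-s_4$, and using (\ref{div}), the constant term of (\ref{master}) is $\Lambda\Delta=-\frac12\Delta\sum_aw_a^2$. The vector $\sum_aw_ae_a$ is thus not null, and we can align $e_3$ with it:
\be
w_4=0\ ,\qquad w_3=w\ ,\qquad w^2=-2\Lambda\ .
\label{w}
\ee
In particular $w$ is a nonzero constant.

For $q_3=q_4$, the coefficient of $z^{-n}$ in (\ref{master}) is
\be
q_1\Big[2e_1t_1-t_1^2-m^2-\tfrac12\tr C(C+C^T)\Big]+(e_1-t_1)\delta_1(q)-\tfrac12(2q_4-q_2)\,c_{342}^2=0\ .
\ee
The choice $q_i=s_i-s_1$ gives $\Delta\,c_{342}^2=0$. Hence $c_{342}=0$, and by symmetry $c_{341}=0$. The choice $q=(1,1,1,1)$ then shows that the square bracket vanishes, and $q=(1,0,0,0)$ gives $e_1t_1=t_1^2$. Therefore
\be
t_1^2=m^2+\tfrac12\tr C(C+C^T)\ .
\label{ham}
\ee

Next, the coefficient of $z^{-n/2}$ in $R_{2a}$ gives
\be
(e_1-t_1+m)\,w_a-\sum_bC_{ab}w_b=0\ .
\ee
By (\ref{w}) this says that $2C_{33}+C_{44}=0$ and $C_{43}=0$. The coefficients of $z^{-n}$ in $R_{33}$ and $R_{44}$ now read
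\be
(e_1-t_1)C_{33}=\tfrac12C_{34}^2\ ,\qquad(e_1-t_1)C_{44}=-\tfrac12C_{34}^2\ .
\ee
Applying $e_1-t_1$ to $2C_{33}+C_{44}=0$ we find $C_{34}=0$. So $C=\mathrm{diag}(C_{33},-2C_{33})$, and (\ref{ham}) becomes $C_{33}(m+2C_{33})=0$. On the other hand, $\delta_1(s)=0$ gives
\be
C_{33}=\frac{s_2-s_1}{s_4-s_1}\,m\ ,
\ee
and the ratio is positive by (\ref{BE}). It follows that $m=0$ and $C=0$. Exchanging the indices $1$ and $2$, also $c_{211}=c_{2ab}=0$.

The only brackets left are
\[
[e_1,e_2]=w\,e_3\ ,\qquad[e_a,e_1]=y_ae_1\ ,\qquad[e_a,e_2]=y'_ae_2\ ,
\]
and $[e_3,e_4]$, which is a combination of $e_3$ and $e_4$. The components along $e_3,e_4$ of the Jacobi identity for $e_a,e_1,e_2$ give $[e_a,e_3]=(y_a+y'_a)e_3$. Hence
\[
y_3+y'_3=0\ ,\qquad[e_4,e_3]=h\,e_3\ ,\qquad h=y_4+y'_4\ .
\]
From (\ref{ric}), $R_{12}=\frac12w(y'_3-y_3)$, so $y_3=y'_3=0$. Finally,
\be
R_{11}+R_{22}=(e_4-t_4)h-w^2=2\Lambda\ ,\qquad R_{33}=(e_4-t_4)h+\tfrac12w^2=\Lambda\ .
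\ee
Subtracting gives $w^2=-\frac23\Lambda$, which contradicts (\ref{w}) for $\Lambda\neq0$. Therefore $\Delta=0$, that is, $\tr\Sigma=4s(1)$. This completes the proof.

\end{document}
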